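\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Hc}{\mathcal{H}}
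\newcommand{\Dbc}{\mathcal{D}^{b}_{c}}
\newcommand{\Dctf}{\mathcal{D}_{\mathrm{ctf}}}
\newcommand{\gm}[1]{\mathbb{G}_{\mathrm{m},#1}}
\newcommand{\ag}[1]{[\mathbb{A}^1_{#1}/\mathbb{G}_{\mathrm{m},#1}]}
\newcommand{\bgm}[1]{\mathrm{B}\mathbb{G}_{\mathrm{m},#1}}
\newcommand{\mui}{\mu_{\infty}}
\newcommand{\Hom}{\underline{\mathrm{Hom}}}
\newcommand{\Ku}{\textup{K\"u}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\length}{length}

\title[K\"unneth formula and duality for tame nearby cycles]{K\"unneth formula and duality for tame nearby cycles over \texorpdfstring{$\ag{S}$}{[A1/Gm]}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cisinski and Pippi showed that their tame nearby cycles over $\ag{S}$ satisfy the K\"unneth formula when $S$ is the spectrum of an algebraically closed field of characteristic zero, and that they commute with duality when $S$ is the spectrum of a field. We settle both questions over any quasi-excellent base of finite dimension. Constructibility and duality always hold. A complex satisfies the K\"unneth formula against all other complexes if and only if its tame nearby cycles are locally acyclic over $S$ and commute with base change. In equal characteristic, this is the case as soon as its extension by zero is locally acyclic. In particular, the formula holds over every field, with no condition on wild ramification. We also extend the comparison with monodromy invariant vanishing cycles to non-constant coefficients.
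\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Nearby cycles entered \'etale cohomology with the work of A.~Grothendieck and P.~Deligne on schemes over a henselian trait (\cite{sga7}). Two of their basic properties are due to O.~Gabber: they commute with duality and with external products (\cite[Th\'eor\`emes 4.2 and 4.7]{il94}). \emph{Tame} nearby cycles only require extracting roots of a function, so they make sense on any scheme over $\A^1_S$, as in the work of J.~Ayoub (\cite{ay07}). In positive characteristic, however, they no longer commute with external products over $\A^1$, because the product of two totally wild sheaves can be tame.

In \cite{cp22}, D.-C.~Cisinski and M.~Pippi replace $\A^1_S$ by the stack $\ag{S}$. A morphism $p:X\to\ag{S}$ is a line bundle on $X$ with a section. Write $i:X_0\to X$ for the zero locus and $j:U_X\to X$ for its complement. Let $\N_S$ be the set of positive integers invertible on $S$, and $\mui=\varprojlim_{n\in\N_S}\mu_n$. Using the root stacks of orders $n\in \N_S$, they construct a functor
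\[
\Psi^t_{p,\eta}:\Dc(U_X)\to\Dc(X_0)^{\mui}.
\]
Given also $q:Y\to\ag{S}$, with fibre product $r:Z=X\times_{\ag{S}}Y\to\ag{S}$, they define morphisms
\[
\delta:\Psi^t_{p,\eta}(\Db F)\to\Db\Psi^t_{p,\eta}(F),\qquad
\Ku:\Psi^t_{p,\eta}(F)\boxtimes\Psi^t_{q,\eta}(G)\to\Psi^t_{r,\eta}(F\boxtimes G).
\]
They prove in \cite[\S8]{cp22} that, for constructible $F$ and $G$, the first is invertible if $S$ is the spectrum of a field, and the second if this field is algebraically closed of characteristic zero.

We treat any noetherian quasi-excellent base $S$ of finite dimension. For duality, the restriction on $S$ disappears.

\begin{thmintro}\label{A}
The functor $\Psi^t_{p,\eta}$ preserves constructible complexes of finite Tor-dimension. For any dualizing object on $S$ (for instance the constant sheaf, if $S$ is regular), $\delta$ is an equivalence on these complexes.
\end{thmintro}

For the K\"unneth formula we give a necessary and sufficient condition. We say that $\Psi^t_{p,\eta}(F)$ \emph{commutes with the base change} $T\to S$ if its pullback maps isomorphically to the tame nearby cycles of $F_T$ over $\ag{T}$. The latter are formed with the set $\N_T\supseteq\N_S$.

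\begin{thmintro}\label{B}
Let $F\in\Dctf(U_X)$. Consider the following conditions.
\begin{enumerate}
\item $\Ku$ is an equivalence for every $q:Y\to\ag{S}$ and every $G\in\Dctf(U_Y)$.
\item $\Psi^t_{p,\eta}(F)$ is locally acyclic over $S$ and commutes with every base change of finite type.
\item $j_!F$ is locally acyclic over $S$, and $\Psi^t_{p,\eta}(F)$ commutes with the base changes $S[1/m]\to S$ for $m\geq1$.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Leftarrow(3)$. If $F$ is locally acyclic over $S$, the three conditions are equivalent.

If we only assume that $j_!F$ is locally acyclic, then $\Ku$ is an equivalence at each point $z\in Z_0$ such that $\N_S$ contains all positive integers invertible at $z$.
\end{thmintro}

The second half of (3) is automatic when $S$ is a scheme over a field, since $S[1/m]$ is then $S$ or empty. In mixed characteristic it cannot be omitted (Example \ref{ex mixed}). The last assertion applies, for instance, to the whole special fibre when $S$ is local.

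\begin{corintro}\label{C}
If $S$ is the spectrum of any field, $\Ku$ is an equivalence for all $F\in\Dctf(U_X)$ and $G\in\Dctf(U_Y)$. For connected $S$, this holds for all $X,Y,F,G$ if and only if $\dim S=0$.
\end{corintro}

Thus wild ramification is no obstruction over $\ag{S}$, although it is one over $\A^1_S$ (Example \ref{ex wild}). The reason is geometric. If $p$ and $q$ come from functions $f$ and $g$, then $Z=\{f=ug\}$ with $u$ a unit, so that $Z$ is open in a toric modification of $X\times_SY$. We show that the cohomology of the tame cover of $\{fg\neq0\}$ near a point is finite only if the nearby cycles are tame local systems on the exceptional copies of $\mathbb{G}_{\mathrm m}$. Theorem \ref{B} follows from the resulting criterion, Theorem \ref{two functions}.

\subsection*{Related works}
Duality for the full nearby cycles over a general base is due to Q.~Lu and W.~Zheng (\cite{lz19}), and a K\"unneth formula for them is due to L.~Illusie (\cite{il17}). These concern the vanishing topos, and in general apply after a modification of the base as in \cite{or06}. Here no modification is allowed. Our deduction of duality from constructibility follows a principle of A.~Beilinson (\cite{be87}), and constructibility is obtained by the method of Gabber's finiteness theorem (\cite{ilo14}).

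That $\mathbb{G}_{\mathrm m}$-equivariance forces tameness is an idea of J.-L.~Verdier (\cite{ve83}). Combined with Gabber's formula over a trait, it suggests another route to the case of a field in Corollary \ref{C}; we do not use that route. A K\"unneth formula for the microlocalization built from the full nearby cycles over a field is proved in \cite{sxy26}.

Lemma \ref{mellin} is a one-dimensional version, with finite coefficients, of properties of the Mellin transform of Gabber and F.~Loeser (\cite{gl96}). Section \ref{sec two} is modelled on the complex theory of slopes of C.~Sabbah (\cite{sa87,sa90}) and Ph.~Maisonobe (\cite{ma13}), from which we take the terminology. Other conditions under which iterated nearby cycles commute are given by D.~Nadler (\cite{na20}) in the complex setting and by A.~Salmon (\cite{sal24}) in the \'etale one.

\subsection*{Outline of the paper}
\begin{itemize}
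\item Section \ref{sec etale} lists the results we quote and proves a d\'evissage lemma.
\item Section \ref{sec review} recalls the local form of $\Psi^t_{p,\eta}$ and proves constructibility. Section \ref{sec duality} completes the proof of Theorem \ref{A}.
\item Section \ref{sec mono} contains two lemmas on sheaves on $\mathbb{G}_{\mathrm m}$. Section \ref{sec two}, the main step, studies the tame nearby cycles of a pair of functions.
\item Section \ref{sec kunneth} proves Theorem \ref{B} and Corollary \ref{C}.
\item Section \ref{sec mi} extends the last theorem of \cite{cp22} from the constant sheaf to all bounded below complexes. This part is formal.
\end{itemize}

\subsection*{Notation}
\begin{itemize}
\item $\ell$ is a prime invertible on all our schemes, and $\Lambda$ is a finite commutative ring killed by $\ell^\nu$. Any finite coefficient ring of invertible order is a product of rings of this kind.
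\item A scheme is \emph{admissible} if it is noetherian, quasi-excellent and of finite dimension. The base $S$ is admissible, and Artin stacks are of finite type over $S$.
\item $\Dc(X)$ is the derived $\infty$-category of \'etale sheaves of $\Lambda$-modules. It contains the bounded constructible complexes $\Dbc(X)$, and among them those of finite Tor-dimension $\Dctf(X)$. Functors are derived, and obvious pullbacks are omitted.
\item For a function $f$ on $W$, we write $V(f)$ for its zero scheme and $j_f$ for any base change of $W[1/f]\to W$.
\item Geometric points have algebraically closed residue fields. A complex of abelian groups is \emph{finite} if its cohomology groups are finite.
\end{itemize}

\section{\'Etale sheaves on quasi-excellent schemes}\label{sec etale}

Besides proper and smooth base change, we use the following results.

\begin{itemize}
\item (\textbf{Finiteness}, \cite[Exp.~XIII and XVIII$_{\mathrm A}$]{ilo14}) If $j:U\to W$ is an open immersion of admissible schemes, then $j_*$ preserves $\Dbc$ and has cohomological dimension at most $2\dim W$.

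\item (\textbf{Uniformization}, \cite[Exp.~VII, 1.1 and Exp.~II, 3.2.1]{ilo14}) Let $V$ be admissible and integral, and let $U\subseteq V$ be a non-empty open subset. There are a proper surjection $V'\to V$ and a finite open cover $V'=\bigcup O_k$ such that each $O_k\to V$ factors through a regular integral $V$-scheme $V_k$ of finite type, in which the preimage of $U$ is the complement of a strict normal crossings divisor (possibly empty).

\item (\textbf{Logarithmic purity}, \cite[7.4, 7.5]{il02}) If $V$ is a log regular fs log scheme and $j:V^\circ\to V$ is the locus where the log structure $M$ is trivial, then $R^qj_*\Fl\simeq\bigwedge^q(\overline{M}{}^{\mathrm{gp}}\otimes\Fl(-1))$ by the Kummer map.

\item (\textbf{Relative purity}, \cite[Exp.~XVI, \S3]{sga4}) Let $u$ be the coordinate of $\A^1_B$ and $M\in\Dc^+(B)$. Then $j_{u*}M\simeq M\otimes j_{u*}\Lambda$, and its restriction to the zero section is $M\oplus M(-1)[-1]$. Pullback by $u\mapsto u^n$ multiplies the second summand by $n$.

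\item (\textbf{Duality}, \cite[Exp.~XVII]{ilo14}) Call $\omega_S\in\Dctf(S)$ a \emph{dualizing object} if, for every separated scheme $a:X\to S$ of finite type, $\Hom(-,a^!\omega_S)$ preserves $\Dctf(X)$ and satisfies biduality there. If $S$ is regular, $\Lambda$ is dualizing. If $S$ is excellent and has a dimension function, a dualizing object exists.
\end{itemize}

We test local acyclicity by the following standard criterion.

\begin{lmm}\label{LA}
Let $X$ be a scheme of finite type over $S$ and $K\in\Dctf(X)$. For $Y$ affine of finite type over $S$, $g\in\mathcal O(Y)$ and $G\in\Dbc(Y[1/g])$, consider the morphism
\[
K\boxtimes j_{g*}G\to j_{g*}(K\boxtimes G)
\]
on $X\times_SY$. If $K$ is locally acyclic over $S$, it is invertible. Conversely, if it is invertible for $G=\Lambda$ and all $(Y,g)$, then $K$ is locally acyclic.
\end{lmm}

\begin{proof}
Local acyclicity is universal by a theorem of Gabber (\cite[Corollary 6.6]{lz19}). It is preserved by tensoring with $\Lambda$-modules, as Milnor fibres have finite cohomological dimension. The first assertion is then \cite[Th.~finitude, Appendice, 2.10]{sga4h}.

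For the converse, take $S$ affine. An algebraic geometric point $t\to S$ is a cofiltered limit of schemes $Y[1/g]$ with $Y$ finite over $S$. In the limit we find, for each geometric point $x$ of $X$ with image $s$,
\[
K_x\otimes R\Gamma(S_{(s)}\times_St,\Lambda)\simeq R\Gamma(X_{(x)}\times_St,K).
\]
Localizing at the points of the profinite set $S_{(s)}\times_St$ gives $K_x\simeq R\Gamma(X_{(x)}\times_{S_{(s)}}t,K)$.
\end{proof}

The next definition is a variant of Ayoub's specialization systems. In it and in the lemma that follows, $\Lambda=\Z/\ell^\nu$.

\begin{defn}
Let $W$ be admissible, $U\subseteq W$ open and $B\subseteq W$ closed. For $V$ of finite type over $W$, let $U_V$ and $B_V$ be their preimages. A \emph{boundary system} consists of exact functors $T_V:\Dbc(U_V)\to\Dc^+(B_V)$ preserving $\Dc^{\geq0}$, and of morphisms $h^*T_V\to T_{V'}h^*$ for all $W$-morphisms $h:V'\to V$, compatible with composition. We require that these be invertible if $h$ is an open immersion, and that their adjoints $T_Vh_*\to h_*T_{V'}$ be invertible if $h$ is proper.
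\end{defn}

\begin{lmm}\label{devissage}
Let $(T^\alpha)_{\alpha\in I}$ be a family of boundary systems and $\mathfrak F$ a filter on $I$. Let ``small'' mean either ``constructible'' throughout or ``zero'' throughout. Say that $(V,E)$ is good in degree $q$ if $\Hc^qT^\alpha_V(E)$ is small for all $\alpha$ in some member of $\mathfrak F$.

Assume that $(V,\Fl)$ is good in every degree whenever $V$ is regular and $U_V$ is the complement of a strict normal crossings divisor. Then every $(V,E)$ is good in every degree.
\end{lmm}

\begin{proof}
On noetherian schemes, small sheaves are stable under subquotients, extensions, pullbacks and higher proper direct images, and smallness is Zariski local. Each step below involves finitely many members of $\mathfrak F$, so we drop $\alpha$.

We show by induction on $q$ that all pairs with $E\in\Dc^{\geq0}$ are good in degrees at most $q$. This is clear for $q<0$. Assume it for $q-1$. If a morphism $E\to E'$ in $\Dc^{\geq0}$ is injective on $\Hc^0$, its cofibre lies in $\Dc^{\geq0}$, and hence
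\begin{equation}\label{kernel}
\ker\bigl(\Hc^qT_V(E)\to\Hc^qT_V(E')\bigr)\text{ is small.}
\end{equation}
As $\Hc^qT_V(\tau_{\geq1}E)$ is small, we may assume that $E$ is a sheaf, and then that it is killed by $\ell$. It embeds in a finite sum of sheaves $h_*\Fl$ with $h:U'\to U_V$ finite and $U'$ integral (\cite[Exp.~IX, 2.14]{sga4}). By Zariski's main theorem, $U'$ is the preimage of $U_V$ in an integral scheme finite over $V$. By \eqref{kernel}, we are reduced to the case where $V$ is integral, $U_V\neq\emptyset$ and $E=\Fl$.

Choose $\pi:V'\to V$, $O_k$ and $V_k$ by uniformization. Consider
\begin{equation}\label{edge}
\Hc^qT_V(\Fl)\to\Hc^qT_V(\pi_*\Fl)\simeq\Hc^q\pi_*T_{V'}(\Fl)\to R^0\pi_*\Hc^qT_{V'}(\Fl).
\end{equation}
The first arrow has small kernel by \eqref{kernel}. The second has small kernel by the Leray spectral sequence and the induction hypothesis. Let $J$ be the image of the adjoint morphism $\pi^*\Hc^qT_V(\Fl)\to\Hc^qT_{V'}(\Fl)$. On $O_k$ this morphism factors through the pullback of $\Hc^qT_{V_k}(\Fl)$, so $J$ is small. Thus \eqref{edge} has small kernel and factors through the small sheaf $R^0\pi_*J$. Its source is therefore small.
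\end{proof}

\section{Tame nearby cycles over \texorpdfstring{$\ag{S}$}{[A1/Gm]} and their constructibility}\label{sec review}

\begin{notation}
A \emph{set of exponents} on a scheme $W$ is a multiplicative monoid $N$ generated by a set of primes which are invertible on $W$ and include $\ell$. Put $\mu_N=\varprojlim_{n\in N}\mu_n$. For a unit $h$ on an open subset $U$, let $\Kc_{h,n}$ be the direct image of $\Lambda$ along the $\mu_n$-torsor $U[h^{1/n}]\to U$. Put
\[
\Kc_h=\varinjlim_{n\in N}\Kc_{h,n},\qquad\Psi_f(E)=j_{f*}(E\otimes\Kc_f)|_{V(f)},
\]
where $f\in\mathcal O(W)$ and $E\in\Dc^+(W[1/f])$. We write $\Kc^N_h$ and $\Psi^N_f$ when $N$ varies, and $\Kc_h^\ell$ and $\Psi^\ell_f$ when $N$ consists of the powers of $\ell$.
\end{notation}

\begin{rmk}\label{kummer}
The sheaves $\Kc_{h,n}$ are locally free. Hence tensoring with $\Kc_h$ commutes with direct images of bounded below complexes, when $h$ is a unit on the target. We also use the following facts.
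\begin{enumerate}
\item We have $\Kc_{h,nm}\simeq\Kc_{h,n}\otimes\Kc_{h,m}$ for coprime $n,m$, and $\Lambda$ is a direct summand of $\Kc_{h,m}$ if $\ell\nmid m$. For $N\subseteq N'$, the group $H=\ker(\mu_{N'}\to\mu_N)$ has order prime to $\ell$, and $\Kc^N_h$ is the direct summand of $H$-invariants in $\Kc^{N'}_h$.
\item If $f=v^au^c$ and $g=v^bu^d$ with $ad-bc=\pm1$, then $\Kc_f\otimes\Kc_g\simeq\Kc_v\otimes\Kc_u$.
\item Over a strictly local scheme, $\mu_N$ has a topological generator $\gamma$, and the sequence
\[
0\to\Kc_{h,n}\to\Kc_h\xrightarrow{\gamma^n-1}\Kc_h\to0
\]
is exact. For $n=1$, this shows that an exact functor which kills $\Kc_h$ also kills $\Lambda$. We apply this on stalks and call it \emph{untwisting}.
\end{enumerate}
\end{rmk}

Let $p:X\to\ag{S}$, and let $X^{(n)}$ be the pullback of $X$ along the $n$-th power endomorphism of $\ag{S}$. In \cite[\S4]{cp22}, $\Dc(X_0)^{\mui}$ is the limit under direct images of the categories $\Dc(X_0\times_XX^{(n)})$, for $n\in\N_S$. The $n$-th projection is denoted by $(-)^{n\cdot\mui}$, and $\triv$ is left adjoint to $(-)^{\mui}$. The $n$-th component of $\Psi^t_{p,\eta}(F)$ is $i^*j_*F$, computed on $X^{(n)}$.

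These constructions commute with smooth pullback (\cite[\S5]{cp22}). Smooth locally, $X$ is an affine scheme and $p$ comes from a function $f$. Forgetting the action of $\mui$ is then a conservative functor to $\Dc(X_0)$, which takes $\Psi^t_{p,\eta}(F)$ to $\Psi^{\N_S}_f(F)$ (\cite[\S7]{cp22}). Constructibility and local acyclicity refer to these underlying complexes.

\begin{thm}\label{constructible}
Let $W$ be admissible, $f\in\mathcal O(W)$, and $N$ a set of exponents. Then $\Psi_f$ preserves $\Dbc$ and $\Dctf$.
\end{thm}

\begin{proof}
The functor $\Psi_f$ has finite cohomological dimension. It therefore preserves bounded complexes, and $\Psi_f(E\otimes C)\simeq\Psi_f(E)\otimes C$ for every $\Lambda$-module $C$. So it preserves finite Tor-dimension.

To prove constructibility we may take $\Lambda=\Z/\ell^\nu$. The functors $\Psi_f$ form a boundary system. By Lemma \ref{devissage}, we may assume that $W$ is regular, that $V(f)$ is supported on a strict normal crossings divisor, and that $E=\Fl$. Let $n$ be the largest element of $N$ dividing the product of the multiplicities of $V(f)$.

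On the strict localization at a point $x$ of $V(f)$, the function $f$ is a unit times $t_1^{a_1}\cdots t_m^{a_m}$, where the $t_k$ define the branches. By purity, the $\mu_N^m$-cover of $W_{(x)}[1/f]$ obtained by extracting the roots of the $t_k$ is $\Fl$-acyclic. Hence
\[
\Psi_f(\Fl)_x\simeq R\Gamma\bigl(\mu_N^m,\,C(\mu_N,\Fl)\bigr),
\]
where $\mu_N^m$ acts on continuous functions through $(\zeta_k)\mapsto\prod\zeta_k^{a_k}$. An abelian group acts trivially on its own cohomology, so $\gamma^n$ acts trivially on $\Hc^q\Psi_f(\Fl)_x$. By Remark \ref{kummer}(3), $\Hc^q\Psi_f(\Fl)$ is a quotient of $R^qj_{f*}(\Fl\otimes\Kc_{f,n})|_{V(f)}$, which is constructible.
\end{proof}

\section{Compatibility with duality}\label{sec duality}

Fix a dualizing object $\omega_S$. Let $\omega$ and $\omega_0$ be its pullbacks to $\ag{S}$ and $\bgm{S}$. Write $i_0:\bgm{S}\to\ag{S}$ and $j_0:S\to\ag{S}$ for the two immersions, and $p_0$, $p_U$ for the corresponding base changes of $p$. As in \cite[\S8]{cp22}, $p$ is taken to be separated whenever duality is discussed.

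\begin{construction}
Put $K_X=p^!\omega$. On a smooth chart $a:X'\to S$ of $X$, it agrees with $a^!\omega_S$ up to twist and shift, so it satisfies biduality. Put $\Omega_0=p_0^!\omega_0$ and $\Omega=\triv(\Omega_0)$. The transition maps between the stacks $X_0\times_XX^{(n)}$ are \'etale gerbes up to nilpotents. Hence $\Omega$ is also $\bar p_0^{\,!}\triv(\omega_0)$, in the notation of \cite[\S5]{cp22}. The duality functors are
\[
\Db=\Hom(-,j^*K_X)\ \text{ on }\Dc(U_X),\qquad\Db=\Hom(-,\Omega)\ \text{ on }\Dc(X_0)^{\mui}.
\]
Relative purity gives $\Psi^t_{\mathrm{id},\eta}(\omega_S)\simeq\triv(\omega_0)$. Write $\Psi=\Psi^t_{p,\eta}$. The morphism $\delta$ is adjoint to
\[
\Psi(\Db F)\otimes\Psi(F)\to\Psi(p_U^!\omega_S)\to\bar p_0^{\,!}\Psi^t_{\mathrm{id},\eta}(\omega_S)\simeq\Omega.
\]
For $\omega_S=\Lambda$ this is the morphism of \cite[\S8]{cp22}.

Applying $p_0^!$ to the localization sequence $\omega_0\to i_0^*j_{0*}\omega_S\to i_0^!\omega[1]$ gives a cofibre sequence
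\begin{equation}\label{trace}
\Omega_0\to\Omega^{\mui}\xrightarrow{\mathrm{tr}}i^!K_X[1],
\end{equation}
whose first arrow is the unit of adjunction.
\end{construction}

\begin{lmm}\label{circle}
For $A\in\Dc(X_0)^{\mui}$ constructible of finite Tor-dimension, evaluation followed by $\mathrm{tr}$ induces an equivalence
\[
\Hom(A,\Omega)^{\mui}\to\Hom(A^{\mui},i^!K_X[1]).
\]
\end{lmm}

\begin{proof}
Internal Homs out of constructible complexes commute with smooth pullback, with strict localization of $S$, and with forgetting the action. So we may assume that $X$ is a scheme, that $p$ comes from a function, and that $\mui$ has a topological generator $\gamma$. By Remark \ref{kummer}(3), $(-)^{\mui}$ is the fibre of $\gamma-1$. This is the cohomology of the circle with coefficients in the $\Dc(X_0)$-valued local system with monodromy $\gamma$. By \eqref{trace}, $\mathrm{tr}$ identifies with integration over the circle, $\Omega_0\oplus\Omega_0[-1]\to\Omega_0[-1]$. The assertion is now Poincar\'e duality for the circle.
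\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first assertion is Theorem \ref{constructible}. For the second, it suffices to show that $\delta^{n\cdot\mui}$ is invertible for each $n\in\N_S$. Replacing $X$ by $X^{(n)}$ replaces the tower of root stacks by a cofinal one, and changes neither $U_X$ nor $\delta$. So we may take $n=1$. By Theorem \ref{constructible} and Lemma \ref{circle}, we must show that the composite
\begin{equation}\label{boundary pairing}
i^*j_*\Db F\xrightarrow{\delta^{\mui}}\Hom(\Psi F,\Omega)^{\mui}\simeq\Hom(i^*j_*F,i^!K_X[1])
\end{equation}
is invertible. It is adjoint to the cup product followed by
\[
i^*j_*j^*K_X\simeq i^*p^!j_{0*}\omega_S\to p_0^!i_0^*j_{0*}\omega_S\to p_0^!i_0^!\omega[1]\simeq i^!K_X[1].
\]
The functor $p^!$ takes the localization sequence of $\omega$ to that of $K_X$. By naturality of $i^*p^!\to p_0^!i_0^*$, the last composite is therefore the boundary map of $K_X\to j_*j^*K_X\to i_*i^!K_X[1]$. Applying $\Hom(j_*F,-)$ to this sequence gives a cofibre sequence
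\[
\Hom(j_*F,K_X)\to j_*\Db F\to i_*\Hom(i^*j_*F,i^!K_X[1]),
\]
whose second arrow restricts to \eqref{boundary pairing} on $X_0$. By biduality, its first term is $j_!\Db F$, which vanishes on $X_0$.
\end{proof}

\section{Monodromic sheaves}\label{sec mono}

Let $u$ be the coordinate on $\mathbb G_{\mathrm m}$, and let $[n]$ be the map $u\mapsto u^n$.

\begin{defn}[after \cite{ve83}]
Let $B$ be noetherian. A complex in $\Dbc(\gm{B})$ is \emph{monodromic} if, on every geometric fibre, its cohomology sheaves are locally constant and tamely ramified at $0$ and $\infty$.
\end{defn}

\begin{lmm}\label{mellin}
Let $k$ be an algebraically closed field and $M\in\Dbc(\gm{k})$. If $R\Gamma_c(\gm{k},M\otimes\Kc^\ell_u)$ is finite, then $M$ is monodromic.
\end{lmm}

\begin{proof}
For a constructible sheaf $L$, put
\[
h^q(L)=H^q_c(\gm{k},L\otimes\Kc_u^\ell)=\varinjlim_aH^q_c(\gm{k},[\ell^a]^*L).
\]
The order of $h^2(L)$ is at most that of the generic stalk $L_{\bar\eta}$. In the hypercohomology spectral sequence, the only differentials go from $h^0$ to $h^2$. So $h^0(L)$ and $h^1(L)$ are finite for each cohomology sheaf $L$ of $M$.

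The groups $H^0_c([\ell^a]^*L)\simeq H^0_c(L)^{\oplus\ell^a}$ inject into $h^0(L)$. Hence $L$ has no non-zero section with finite support. The same is then true of $L\otimes(\Kc_{u,\ell^b}/\Kc_{u,\ell^a})$ for $b\geq a$, and so $H^1_c([\ell^a]^*L)$ injects into $h^1(L)$.

Compute Euler characteristics and Swan conductors using lengths of abelian groups. The Grothendieck--Ogg--Shafarevich formula (\cite{ra65}) reads
\[
-\chi_c(L)=\Sw_0(L)+\Sw_\infty(L)+\sum_{x\in k^\times}\bigl(\length L_{\bar\eta}-\length L_x+\Sw_x(L)\bigr).
\]
All terms are non-negative, since $L_x\to L_{\bar\eta}$ is injective. The formula also gives $\chi_c([\ell^a]^*L)=\ell^a\chi_c(L)$. Thus $-\ell^a\chi_c(L)\leq\length h^1(L)$ for all $a$, and every term vanishes.
\end{proof}

\begin{lmm}\label{monodromic bc}
Let $M\in\Dbc(\gm{B})$ be monodromic, and let $b$ be a geometric point of $B$. Then $\Psi_u(M)_b\to\Psi_u(M|_{\gm{b}})$ is invertible.
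\end{lmm}

\begin{proof}
Each $M\otimes\Kc_{u,n}$ is monodromic. So it suffices to show that $j_{u*}L$ commutes with the base change $b\to B$ for every monodromic sheaf $L$.

There is an $n\geq1$, not necessarily invertible on $B$, such that $L'=[n]^*L$ is constant on all geometric fibres. Indeed, such an $n$ exists at a geometric generic point; a trivialization there spreads out, and we conclude by noetherian induction. Let $e:\gm{B}\to B$ be the projection. The morphism $L'\to e^*R^2e_!L'(1)$ given by Poincar\'e duality is invertible on the fibres, hence invertible.

Therefore $L$ embeds in a sheaf of the form $[n]_*e^*L_0$. The latter is monodromic, and so is the cokernel. Iterating, we obtain a right resolution of $L$ by sheaves of this form. For them, the assertion follows from relative purity, because $[n]$ extends to a finite endomorphism of $\A^1_B$.
\end{proof}

\section{Tame nearby cycles of a pair of functions}\label{sec two}

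\begin{notation}
In this section $W$ is admissible, $N$ is a set of exponents, and $f,g\in\mathcal O(W)$. Let $j:U=W[1/fg]\to W$ and $W_0=V(f,g)$, and let $\Kc=\Kc_f\otimes\Kc_g$. For $E\in\Dbc(U)$, put
\[
\Psi_{f,g}(E)=j_*(E\otimes\Kc)|_{W_0},\qquad Q_{f,g}(E)=j_{g*}j_{f!}(E\otimes\Kc)|_{W_0}.
\]
Localization on $W[1/g]$ gives a cofibre sequence
\begin{equation}\label{triangle}
Q_{f,g}(E)\to\Psi_{f,g}(E)\to\Psi_g\Psi_f(E).
\end{equation}
Its last term is constructible by Theorem \ref{constructible}. The middle term can have infinite stalks, for example if $f=g$.
\end{notation}

\subsection*{Finiteness of the set of slopes}

\begin{construction}
A \emph{cone} is an ordered basis $\sigma=((a,b),(c,d))$ of $\Z^2$ with non-negative entries. Put
\[
W_\sigma=W[v,u]/(f-v^au^c,\ g-v^bu^d).
\]
Then $W_\sigma[1/uv]=U$ and $V(v,u)=W_0$, and $\Kc\simeq\Kc_v\otimes\Kc_u$. Write $Q_\sigma(E)\in\Dc(W_0)$ for the complex $Q_{v,u}(E)$ computed on $W_\sigma$. We say that $\sigma$ \emph{avoids} a subset $R\subseteq\N^2$ if no element of $R$ has both of its coordinates in the basis $\sigma$ strictly positive.
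\end{construction}

\begin{prop}\label{slopes}
For every $E\in\Dbc(U)$ there is a finite set $R\subseteq\N^2$ such that $Q_\sigma(E)=0$ for all cones $\sigma$ avoiding $R$.
\end{prop}

\begin{proof}
We may take $\Lambda=\Z/\ell^\nu$. The $Q_\sigma$ are boundary systems, and their cohomological dimension is bounded independently of $\sigma$, since $\dim W_\sigma\leq\dim W+2$. Apply Lemma \ref{devissage} to the filter generated by the sets of cones avoiding a finite set. We are reduced to the case where $W$ is regular, $U$ is the complement of a strict normal crossings divisor, and $E=\Fl$. Let $R$ consist of the pairs $(\operatorname{ord}_Df,\operatorname{ord}_Dg)$, where $D$ runs over the components of the divisor. Let $\sigma$ avoid $R$.

We may assume that $W$ is strictly local at a point of $W_0$, with branches $t_1,\dots,t_m$. Up to units of $W$, we have $v=t^\phi$ and $u=t^\psi$ on $U$, with $\phi,\psi\in\Z^m$. Since $\sigma$ avoids $R$, there is no $k$ with $\phi_k>0$ and $\psi_k>0$. View $\phi,\psi$ as linear forms, and set
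\[
\tau=\{x\in\R_{\geq0}^m:\phi(x)\geq0,\ \psi(x)\geq0\},\qquad P=\tau^\vee\cap\Z^m.
\]
An edge of $\tau$ on which both forms are positive would be an edge of $\R^m_{\geq0}$. Hence
\begin{equation}\label{edges}
\text{on every edge of $\tau$, either $\phi$ or $\psi$ vanishes.}
\end{equation}

For $n\in N$, let $V_n=W\times_{\Spec\Z[\N^m]}\Spec\Z[\frac1nP]$, and let $V_\infty=\varprojlim V_n$. As $P$ is the saturation of the monoid generated by $\N^m$, $\phi$ and $\psi$, the scheme $V_n$ is finite over $W_\sigma$. Over $U$, the scheme $V_\infty$ is the $\mu_N^m$-torsor of the roots of the $t_k$. The sheaf $\Fl\otimes\Kc$ comes from a discrete $\mu_N^m$-module. It therefore has a right resolution by coinduced modules, that is, by direct sums of copies of the direct image of $\Fl$ along this torsor. So it suffices to prove that, on $V_\infty$,
\begin{equation}\label{goal}
j_{v!}\Fl\to j_{u*}j_u^*j_{v!}\Fl\quad\text{is invertible,}
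\end{equation}
because the left-hand side vanishes on $V(v)$.

The log scheme $V_n$ is log \'etale over $W$, hence log regular (\cite[8.2]{ka94}). For a face $\kappa$ of $\tau$, let $V_n(\kappa)$ be the preimage of the corresponding orbit closure. It is log regular for the chart $\frac1n(P\cap\kappa^\perp)$ (\cite[7.2]{ka94}). The groups $\overline M{}^{\mathrm{gp}}$ become $\ell$-divisible in the limit over $n$. By logarithmic purity, the constant sheaf $\Fl$ on $V_\infty(\kappa)$ is thus the derived direct image of its restriction to the open stratum $V_\infty(\kappa)^\circ$. If $\psi$ vanishes on $\kappa$, then $u$ is invertible on that stratum, and consequently
\begin{equation}\label{strata}
(\Fl)_{V_\infty(\kappa)}\simeq j_{u*}j_u^*(\Fl)_{V_\infty(\kappa)}.
\end{equation}
This includes the case $\kappa=0$, where $V_\infty(\kappa)=V_\infty$.

The zero locus of $v$ is the union of the $V_\infty(\epsilon)$, for the edges $\epsilon$ on which $\phi>0$. By \eqref{edges}, these edges lie in the face $\{\psi=0\}$ of $\tau$. Every intersection of these closed subsets is therefore some $V_\infty(\kappa)$ with $\psi|_\kappa=0$. The Mayer--Vietoris resolution
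\[
0\to j_{v!}\Fl\to\Fl\to\bigoplus_\epsilon(\Fl)_{V_\infty(\epsilon)}\to\bigoplus_{\epsilon<\epsilon'}(\Fl)_{V_\infty(\epsilon)\cap V_\infty(\epsilon')}\to\cdots
\]
and \eqref{strata} now give \eqref{goal}.
\end{proof}

\subsection*{Complexes without slopes}

\begin{construction}\label{Z}
Let $Z=W[u^{\pm1}]/(f-ug)$. Then $Z[1/g]=U$, and the zero scheme of $g$ in $Z$ is $Z_0=\gm{W_0}$. Write $\Psi_Z(E)\in\Dbc(\gm{W_0})$ for $\Psi_g(E)$ computed on $Z$. Since $\Kc\simeq\Kc_g\otimes\Kc_u$, pullback along $Z\to W$ gives, for each geometric point $w$ of $W_0$, a morphism
\begin{equation}\label{restriction}
\Psi_{f,g}(E)_w\to R\Gamma\bigl(\gm{w},\Psi_Z(E)\otimes\Kc_u\bigr).
\end{equation}
\end{construction}

\begin{thm}\label{two functions}
For $E\in\Dbc(U)$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $Q_{f,g}(E)=0$.
\item[(b)] $Q_{g,f}(E)=0$.
\item[(c)] $\Psi_{f,g}(E)$ has finite stalks.
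\item[(d)] $j_*(E\otimes\Kc_f^\ell\otimes\Kc_g)$ has finite stalks on $W_0$.
\end{enumerate}
If they hold, then $\Psi_Z(E)$ is monodromic and \eqref{restriction} is invertible for all $w$.
\end{thm}

When these conditions hold, we say that $E$ is \emph{without slopes}.

\begin{proof}
By \eqref{triangle}, each of (a) and (b) implies (c). By Remark \ref{kummer}(1), (c) implies (d). We assume (d) and prove all the other assertions.

\emph{Step 1: a toric modification.}
Choose $R$ as in Proposition \ref{slopes}. Choose a regular subdivision of the first quadrant whose rays contain $R$ and $(1,1)$. Let $\rho_0=(1,0),\rho_1,\dots,\rho_{s+1}=(0,1)$ be the primitive generators of its rays, in order. The cones $(\rho_k,\rho_{k\pm1})$ avoid $R$. The corresponding schemes $W_\sigma$ glue to a proper $W$-scheme $\widetilde W$, a base change of a toric modification of $\A^2_\Z$. Let $\tilde\jmath:U\to\widetilde W$ be the open immersion, and put
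\[
\Nc=\tilde\jmath_*(E\otimes\Kc),\qquad\Nc'=\tilde\jmath_*(E\otimes\Kc_f^\ell\otimes\Kc_g).
\]
Then $\Nc'$ is a direct summand of $\Nc$.

Fix a geometric point $w$ of $W_0$. The reduced fibre $C$ of $\widetilde W$ over $w$ is a chain of projective lines $C_1,\dots,C_s$. For $0\leq k\leq s$, let $c_k\in C$ be the origin of the chart $(\rho_k,\rho_{k+1})$. Then $C_k^\circ=C_k\setminus\{c_{k-1},c_k\}$ is a copy of $\gm{w}$.

By the choice of $R$ and \eqref{triangle}, the stalks $\Nc_{c_k}$ are finite, and hence so are the $\Nc'_{c_k}$. By proper base change and (d), $R\Gamma(C,\Nc')$ is finite. It follows that each $R\Gamma_c(C_k^\circ,\Nc')$ is finite.

\emph{Step 2: the nearby cycles along the exceptional divisors are monodromic.}
Let $1\leq k\leq s$ and $\rho_k=(a,b)$, so that $a,b>0$. Complete $\rho_k$ to any cone $\sigma$, with coordinates $v,u$. The scheme $W_\sigma[1/u]$ is the open subscheme of $\widetilde W$ attached to $\rho_k$. In it, $V(v)=\gm{W_0}$, with fibre $C_k^\circ$ over $w$. We claim that $\Psi_v(E)$ is monodromic on $C_k^\circ$. For this we may pull back to the strict localization of $W$ at $w$.

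Let $m\in N$ be prime to $\ell$. The sheaf $\Kc_f^\ell\otimes\Kc_g$ has a direct summand
\[
\Kc^\ell_f\otimes\Kc^\ell_g\otimes\Kc_{g,m}\simeq\Kc^\ell_v\otimes\Kc^\ell_u\otimes\Kc_{g,m}.
\]
So $\Psi_v^\ell(E\otimes\Kc_{g,m})\otimes\Kc_u^\ell$ is a direct summand of $\Nc'$ on $C_k^\circ$. By Step 1, Theorem \ref{constructible} and Lemma \ref{mellin}, $\Psi^\ell_v(E\otimes\Kc_{g,m})$ is monodromic on $C_k^\circ$. Hence so is
\begin{equation}\label{twist}
\Psi_v^\ell(E\otimes\Kc_{g,m}\otimes\Kc_{u,m})\simeq\Psi^\ell_v(E\otimes\Kc_{g,m})\otimes\Kc_{u,m}.
\end{equation}

The constructible complex $\Psi_v(E)$ is the filtered colimit of its direct summands $\Psi^\ell_v(E\otimes\Kc_{v,n})$, for $n\in N$ prime to $\ell$. So it equals one of them. Fix such an $n$. Write $b=b'b''$, where $b''$ is prime to $n$ and every prime factor of $b'$ divides $n$. Take $m=nb'$, and let $\pi$ be the cover of $U$ obtained by adjoining $g^{1/m}$ and $u^{1/m}$. On this cover, $v^b=gu^{-d}$ is an $nb'$-th power. As the base contains the $m$-th roots of unity, $v^{b''}$ is an $n$-th power there, and therefore so is $v$. Thus $\pi^*\Kc_{v,n}$ is constant. Since the degree of $\pi$ is prime to $\ell$, the sheaf $\Kc_{v,n}$ is a direct summand of
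\[
\pi_*\pi^*\Kc_{v,n}\simeq(\Kc_{g,m}\otimes\Kc_{u,m})^{\oplus n}.
\]
The claim now follows from \eqref{twist}. As $w$ was arbitrary, $\Psi_v(E)\in\Dbc(\gm{W_0})$ is monodromic.

\emph{Step 3: the cohomology of the chain.}
Take $\sigma=(\rho_k,\rho_{k\pm1})$ with $1\leq k\leq s$, and let $c\in\{c_{k-1},c_k\}$ be the origin of this chart. On $C_k^\circ$ we have $\Nc\simeq M\otimes\Kc_u$, where $M=\Psi_v(E)|_{C_k^\circ}$. The canonical morphisms
\[
\Nc_c=\Psi_{v,u}(E)_w\to\Psi_u\Psi_v(E)_w\to\Psi_u(M)
\]
are invertible: the first because $Q_\sigma(E)=0$, the second by Step 2 and Lemma \ref{monodromic bc}. This holds at both ends of $C_k$. So $\Nc|_{C_k}$ is the direct image of its restriction to $C_k^\circ$.

A tame local system on $\gm{w}$ has the same cohomology as its restriction to the punctured strict localization at $0$ or $\infty$, as both compute the cohomology of the tame inertia group. Hence the restriction maps
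\[
R\Gamma(C_k^\circ,\Nc)\leftarrow R\Gamma(C_k,\Nc)\to\Nc_c
\]
are invertible. By Mayer--Vietoris along the chain, $\Psi_{f,g}(E)_w=R\Gamma(C,\Nc)$ restricts isomorphically to every $R\Gamma(C_k^\circ,\Nc)$ and to every $\Nc_{c_k}$.

\emph{Step 4: conclusion.}
For $\rho_k=(1,1)$ and $\sigma=((1,1),(1,0))$, we have $W_\sigma[1/u]=Z$ and $v=g$. So $\Psi_Z(E)$ is monodromic by Step 2, and \eqref{restriction} is invertible by Step 3.

For $\sigma=(\rho_0,\rho_1)$, we have $f=vu^e$ and $g=u$ for some $e\geq1$. The morphism $W_\sigma\to W$ is an isomorphism over $W[1/g]$, and it identifies $V(v)$ with $V(f)$. Pullback gives a morphism from the sequence \eqref{triangle} for $(f,g)$ to the one for $(v,u)$, which is therefore invertible on the last terms. On the middle terms, its stalk at $w$ is $R\Gamma(C,\Nc)\to\Nc_{c_0}$, which is invertible by Step 3. Hence $Q_{f,g}(E)\simeq Q_\sigma(E)=0$, which is (a). The chart $(\rho_{s+1},\rho_s)$ gives (b) in the same way.
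\end{proof}

\section{Compatibility with tensor product}\label{sec kunneth}

All assertions of Theorem \ref{B} are smooth local on $X$ and $Y$. We may therefore work in the following setting.

\begin{notation}
Let $X$ be an affine scheme of finite type over $S$, let $p$ be given by $f\in\mathcal O(X)$, and let $F\in\Dctf(X[1/f])$. A \emph{test triple} $(Y,g,G)$ consists of an affine scheme $Y$ of finite type over $S$, a function $g$, and $G\in\Dctf(Y[1/g])$. We apply Section \ref{sec two} to $W=X\times_SY$ and $E=F\boxtimes G$. Then $W_0=X_0\times_SY_0$, and $X\times_{\ag{S}}Y$ is the scheme $Z$ of Construction \ref{Z}.
\end{notation}

\subsection*{Base change}
Fix a set of exponents $N$ on $S$. We say that $F$ satisfies $(\mathrm{BC}_N)$ if $\Psi^N_f(F)_T\to\Psi^N_f(F_T)$ is invertible for every $T$ of finite type over $S$. Here the same $N$ is used on both sides.

\begin{lmm}\label{bc}
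The following conditions are equivalent.
\begin{enumerate}
\item[(i)] $F$ satisfies $(\mathrm{BC}_N)$.
\item[(ii)] $\Psi_f(F)\boxtimes M\to\Psi_f(F\boxtimes M)$ is invertible for every $T$ of finite type over $S$ and every $M\in\Dbc(T)$.
\item[(iii)] $F\boxtimes G$ is without slopes for every test triple.
\end{enumerate}
\end{lmm}

\begin{proof}
(i)$\Rightarrow$(ii). Both sides have bounded cohomological amplitude in $M$, since $F$ and $\Psi_f(F)$ have finite Tor-dimension. A constructible sheaf has a right resolution by finite sums of sheaves $h_*C$, with $h:T'\to T$ finite and $C$ constant (\cite[Exp.~IX, 2.14]{sga4}). For $M=h_*C$, the assertion follows from (i) for $T'$, because $\Psi_f$ commutes with $h_*$ and with $-\otimes C$.

(ii)$\Rightarrow$(iii). Take $T=Y$ and $M=j_{g!}(G\otimes\Kc_{g,n})$. Then $\Psi_f(F\boxtimes M)$ vanishes on $W_0$. In the colimit over $n$ we get $Q_{g,f}(F\boxtimes G)=0$.

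(iii)$\Rightarrow$(i). Take $G=\Lambda$. Untwisting $Q_{g,f}(E)=0$ shows that $\Psi_f(F\boxtimes j_{g!}\Lambda)$ vanishes on $W_0$. Equivalently, $\Psi_f(F_Y)$ commutes with the base change $V(g)\to Y$. Locally, any $T$ is obtained from an affine space over $S$ by imposing finitely many equations, one at a time. Smooth base change completes the proof.
\end{proof}

\begin{prop}\label{acyclic}
If $j_{f!}F$ is locally acyclic over $S$, then, for every $N$, the complex $F$ satisfies $(\mathrm{BC}_N)$ and $\Psi^N_f(F)$ is locally acyclic over $S$. Conversely, if $F$ is locally acyclic and satisfies $(\mathrm{BC}_N)$ for some $N$, then $j_{f!}F$ is locally acyclic.
\end{prop}

\begin{proof}
Suppose that $j_{f!}F$ is locally acyclic, and take a test triple. By Lemma \ref{LA}, $j_{g*}j_{f!}(F\boxtimes G')$ vanishes on $W_0$ for every $G'\in\Dbc(Y[1/g])$. The augmentation ideal of $\Lambda[\Z/\ell^a]$ is nilpotent. So, \'etale locally on $S$, the sheaf $\Kc_{f,\ell^a}$ has a finite filtration with constant graded pieces $C$. Taking $G'=G\otimes C\otimes\Kc_{g,n}$ and passing to the colimit, we obtain
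\[
j_{g*}j_{f!}(E\otimes\Kc_f^\ell\otimes\Kc_g)|_{W_0}=0.
\]
As in \eqref{triangle}, it follows that $j_*(E\otimes\Kc_f^\ell\otimes\Kc_g)|_{W_0}\simeq\Psi_g\Psi_f^\ell(E)$, which is constructible. This is condition (d) of Theorem \ref{two functions}. So $E$ is without slopes, and $(\mathrm{BC}_N)$ holds by Lemma \ref{bc}.

Now take $G=\Lambda$. By Lemma \ref{bc}(ii) and the local acyclicity of $F$,
\[
\Psi_f(F)\boxtimes j_{g*}\Lambda\simeq\Psi_f(F\boxtimes j_{g*}\Lambda)\simeq j_*(E\otimes\Kc_f)|_{V(f)}.
\]
The morphism from this complex to $j_{g*}$ of its restriction to $V(f)[1/g]$ has fibre $j_{g*}j_{f!}(E\otimes\Kc_f)|_{W_0}$. This fibre vanishes, by untwisting $Q_{f,g}(E)=0$. By Lemma \ref{LA}, $\Psi_f(F)$ is locally acyclic.

For the converse, consider $j_{f!}F\boxtimes j_{g*}\Lambda\to j_{g*}(j_{f!}F\boxtimes\Lambda)$. It is invertible on $W[1/g]$, and on $W[1/f]$ because $F$ is locally acyclic. On $W_0$ the source vanishes. So does the target, by Lemma \ref{bc}(iii) and untwisting. We conclude by Lemma \ref{LA}.
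\end{proof}

\subsection*{The K\"unneth morphism}
From now on $N=\N_S$, unless another set is indicated. Let $(\mathrm{BC})$ be the base change condition of Theorem \ref{B}(2): for every $T$ of finite type over $S$, the composite
\[
\Psi^{\N_S}_f(F)_T\to\Psi_f^{\N_S}(F_T)\to\Psi_f^{\N_T}(F_T)
\]
is invertible. Enlarging the set of exponents gives a split monomorphism. Hence $(\mathrm{BC})$ implies that $\Psi_f^{\N_S}(F)_T\simeq\Psi_f^{N'}(F_T)$ whenever $\N_S\subseteq N'\subseteq\N_T$. In particular, it implies $(\mathrm{BC}_N)$.

\begin{construction}
Let $z$ be a geometric point of $Z_0=\gm{W_0}$, with image $w$ in $W_0$. Choose compatible roots $u^{1/n}$ in the strict local ring of $Z$ at $z$. Setting $f^{1/n}=u^{1/n}g^{1/n}$ defines morphisms from $Z_{(z)}[g^{-1/n}]$ to the Kummer covers of $X[1/f]$ and $Y[1/g]$. By its definition in \cite[\S8]{cp22}, $\Ku_z$ is the cup product of the two resulting pullbacks. Both morphisms factor through $W_{(w)}[f^{-1/n},g^{-1/n}]$. So $\Ku_z$ is the composite
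\[
\bigl(\Psi_f(F)\boxtimes\Psi_g(G)\bigr)_w\xrightarrow{\ \alpha\ }\Psi_{f,g}(E)_w\xrightarrow{\ \beta\ }\Psi_Z(E)_z.
\]
Here $\alpha$ is the cup product on $W$. The map $\beta$ is \eqref{restriction}, followed by passage to the stalk at $z$ and by the evaluation $(\Kc_u)_z\to\Lambda$ at the chosen roots.
\end{construction}

\begin{prop}\label{alpha beta}
Assume that $F$ satisfies $(\mathrm{BC}_N)$.
\begin{enumerate}
\item[(i)] The map $\alpha$ is invertible for all test triples and all $w$ if and only if $\Psi_f(F)$ is locally acyclic over $S$.
\item[(ii)] The map $\beta$ is invertible if $N$ contains all positive integers invertible at $z$.
\item[(iii)] If $F$ satisfies $(\mathrm{BC})$, then $\beta$ is always invertible.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{bc}, $E$ is without slopes, and the canonical morphisms
\begin{equation}\label{iterated}
\Psi_{f,g}(E)\to\Psi_g\Psi_f(E)\leftarrow\Psi_g\bigl(\Psi_f(F)\boxtimes G\bigr)
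\end{equation}
are invertible.

(i) The cup product for $j_*=j_{g*}j_{f*}$ is the composite of the projection morphisms for $j_{g*}$ and $j_{f*}$. So \eqref{iterated} identifies $\alpha$ with the stalk of
\[
\Psi_f(F)\boxtimes j_{g*}(G\otimes\Kc_g)\to j_{g*}\bigl(\Psi_f(F)\boxtimes(G\otimes\Kc_g)\bigr).
\]
The assertion follows from Lemma \ref{LA}, using a colimit in one direction and untwisting in the other.

(ii) By Theorem \ref{two functions}, $\Psi_Z(E)$ is monodromic, and $\Psi_{f,g}(E)_w$ is its cohomology on the cover $\varprojlim_{n\in N}\gm{w}$. By assumption, this is the universal tame cover. It is acyclic, and the cohomology sheaves of $\Psi_Z(E)$ are constant on it. So this cohomology maps isomorphically to any stalk.

(iii) Let $N'$ be the set of positive integers invertible at $z$, and let $S'=S\otimes\Z[N'^{-1}]$. The scheme $S'$ is admissible, and replacing $S$ by $S'$ does not change the stalks at $w$ and $z$. Every $S'$-scheme $T'$ of finite type is the limit of the $T[1/m]$, $m\in N'$, for some $T$ of finite type over $S$. Applying $(\mathrm{BC})$ to the $T[1/m]$ and passing to the colimit gives
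\[
\Psi^N_f(F)_{T'}\simeq\Psi_f^{N'}(F_{T'}).
\]
Thus $F_{S'}$ satisfies $(\mathrm{BC}_{N'})$, and $H=\ker(\mu_{N'}\to\mu_N)$ acts trivially on $\Psi_f^{N'}(F_{S'})$.

Since $N'=\N_{S'}$, part (ii) shows that $\beta':\Psi^{N'}_{f,g}(E)_w\to\Psi_Z^{N'}(E)_z$ is invertible. The group $H\times H$ acts on its source, $H$ acts on its target, and $\beta'$ is equivariant for the diagonal. By \eqref{iterated} for $N'$, the first factor of $H\times H$ acts trivially. So the invariants of the diagonal are the invariants of $H\times H$. Taking $H$-invariants is exact, and by Remark \ref{kummer}(1) it turns $\beta'$ into $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
$(2)\Rightarrow(1)$. This is Proposition \ref{alpha beta}(i) and (iii).

$(1)\Rightarrow(2)$. Let $T$ be affine of finite type over $S$, and let $m\in\N_T$ be prime to all elements of $N$. Take $Y=\A^1_T$ with coordinate $g$, and $G=\Kc_{g,m}$. By relative purity, the unit $\Lambda\to\Psi_g(G)$ is invertible. Moreover, $Z=X_T\times\mathbb G_{\mathrm m}$ is smooth over $X_T$, and $\Kc_{g,mn}\simeq\Kc_{f,mn}$ on its strict localizations. So $\Ku_z$ identifies with a stalk of the canonical morphism
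\[
\Psi_f^N(F)_T\to\Psi_f^N(F_T\otimes\Kc_{f,m}),
\]
and every stalk arises in this way. These morphisms are therefore invertible. Their colimit over $m$ is the morphism in $(\mathrm{BC})$, so $(\mathrm{BC})$ holds. By Proposition \ref{alpha beta}(iii), $\beta$ is always invertible. Hence so is $\alpha$, and $\Psi_f(F)$ is locally acyclic by Proposition \ref{alpha beta}(i).

$(3)\Rightarrow(2)$. By Proposition \ref{acyclic}, $\Psi_f(F)$ is locally acyclic. Let $T$ be non-empty and of finite type over $S$, and let $m\in\N_T$. Put $N_m=\N_{S[1/m]}$. Then $T$ maps to $S[1/m]$, and
\[
\Psi^N_f(F)_T\simeq\Psi_f^{N_m}(F_{S[1/m]})_T\simeq\Psi_f^{N_m}(F_T).
\]
The first equivalence holds by hypothesis, and the second by Proposition \ref{acyclic} over $S[1/m]$. As $\N_T$ is the union of the $N_m$, condition $(\mathrm{BC})$ follows.

If $F$ is locally acyclic, then $(2)\Rightarrow(3)$ by the converse in Proposition \ref{acyclic}. The last assertion of the theorem follows from Proposition \ref{acyclic} and Proposition \ref{alpha beta}(i) and (ii).
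\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Over a field every constructible complex is locally acyclic (\cite[Th.~finitude, 2.16]{sga4h}), so condition (3) of Theorem \ref{B} holds. This covers every connected $S$ of dimension zero, since nilpotents play no role. If $\dim S>0$, choose a closed point $s$ which is not open. Take $X=\A^1_S$ with its coordinate, and let $F$ be the pullback of the skyscraper sheaf $\Lambda_s$. Then $\Psi_f(F)=\Lambda_s$ is not locally acyclic over $S$, so condition (1) fails.
\end{proof}

\begin{ex}\label{ex wild}
Let $S$ be the spectrum of a field of characteristic $c>0$, and let $X=Y=\A^1_S$ with coordinate $t$. Let $\pi$ be the cover $y^c-y=1/t$ of $\gm{S}$. Put $F=\pi_*\Lambda/\Lambda$, and let $G$ be its dual. Wild inertia has no invariants in $F$, so $\Psi_t(F)=0$. It fixes the identity in $F\otimes G$, so $\Psi_t(F\otimes G)\neq0$. The K\"unneth formula thus fails on $X\times_{\A^1_S}Y$. This scheme is the slice $u=1$ of $Z$, on which the formula holds by Corollary \ref{C}: tame nearby cycles on $Z$ do not commute with restriction to the slice.
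\end{ex}

\begin{ex}\label{ex mixed}
Let $c\neq\ell$ be a prime, $S=\Spec\Z_{(c)}$ and $X=Y=\A^1_S$. Take $f=x^c$, $g=y^c$ and $F=G=\Lambda$. Then $j_{f!}F$ is locally acyclic. As $c\notin\N_S$, we have $\Psi_f(F)=\Psi_g(G)=\Lambda$. At a point of $Z_0$ of characteristic zero, $Z=\{x^c=uy^c\}$ has $c$ branches, so $\Psi_Z(\Lambda)$ has rank $c$. Hence $\Ku$ is not invertible there. It is invertible on the special fibre, by the last assertion of Theorem \ref{B}.
\end{ex}

\section{Monodromy invariant vanishing cycles with arbitrary coefficients}\label{sec mi}

Let $X$ be an $S$-scheme and let $p$ correspond to $(\Lc,s)$. Let $\mathbb V$ be the total space of $\Lc$, and $k:\Uc\to\mathbb V$ the complement of the zero section. Following \cite[\S\S4 and 9]{cp22}, for $A\in\Dc(X)$ and $B\in\Dc(\Uc)$ put
\begin{align*}
\Phi^t_p(A)&=\cofib\bigl(\triv(i^*A)\to\Psi^t_{p,\eta}(j^*A)\bigr),\\
\Phi^{\mathrm{mi}}_{(X,s)}(B)&=\cofib\bigl(i^*s^*k_*B\to i^*j_*(s|_{U_X})^*B\bigr).
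\end{align*}
The case $A=\Lambda$ of the next statement is the final theorem of \cite{cp22}.

\begin{thm}
For $A\in\Dc^+(X)$, with pullback $A_\Uc$ to $\Uc$, there is a natural equivalence $\Phi^t_p(A)^{\mui}\simeq\Phi^{\mathrm{mi}}_{(X,s)}(A_\Uc)$.
\end{thm}

\begin{proof}
For $M\in\Dc(X)$, the cofibre of $i^*M\to i^*j_*j^*M$ is $i^!M[1]$. Both sides are of this form. On the right, $M=s^*k_*A_\Uc$. On the left,
\[
M=\varinjlim_n\pi_{n*}\pi_n^*A,\qquad\pi_n:X^{(n)}\to X,
\]
since $(-)^{\mui}$ commutes with restriction to $X_0$. We identify both complexes with $A\otimes p^*j_{0*}\Lambda$.

The tautological section defines a morphism $\theta:\mathbb V\to\ag{S}$ with $\theta s=p$. Relative purity gives $k_*A_\Uc\simeq A\otimes\theta^*j_{0*}\Lambda$. Applying $s^*$ settles the first case.

For the second, let $J$ be the complex $\varinjlim\pi_{n*}\Lambda$ formed on $\ag{S}$ itself. Since $\Phi^t_{\mathrm{id}}(\Lambda)=0$, we have $J\simeq j_{0*}\Lambda$. Base change and the projection morphism give $A\otimes p^*J\to\varinjlim\pi_{n*}\pi_n^*A$. This is the identity on $U_X$. At a geometric point $x$ of $X_0$, it is the map $A_x\otimes R\Gamma(\mui,\Lambda)\to R\Gamma(\mui,A_x)$ for the trivial action, which is invertible.
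\end{proof}

\end{document}
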